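\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,mathtools}

\title[Growth and asymmetry of Ext]{Arbitrary growth and asymmetry of Ext over Gorenstein rings via Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\newcommand{\ot}{\otimes^{\mathsf{L}}}
\newcommand{\e}{\varepsilon}
\newcommand{\tp}{[\![t]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\newtheorem{Thm}{Theorem}

\begin{document}

\begin{abstract}
Over a complete intersection, $\Ext^n(M,N)$ and $\Ext^n(N,M)$ grow polynomially and at the same rate. We show that over commutative Gorenstein rings their numbers of generators can be any two sequences computable in linear space. They can also be any two sequences of Ext dimensions from finite dimensional complex algebras. As applications, we obtain Ext of intermediate growth, the undecidability of eventual vanishing over a fixed ring, and a finite commutative ring that fails Auslander's condition.
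\end{abstract}

\maketitle

\section*{Introduction}

The asymptotic behavior of cohomology over a complete intersection is very rigid. For finitely generated modules $M$ and $N$, the minimal number of generators $\mu(\Ext^n(M,N))$ grows polynomially in $n$, by work of Gulliksen \cite{Gu}. Avramov and Buchweitz \cite{AB} proved that the rate of growth, the complexity $\cx(M,N)$, is symmetric in $M$ and $N$ and is bounded by the codimension. Liu and Pollitz \cite{LP} traced this symmetry to Grothendieck duality, by passing to an exterior algebra.

Every Gorenstein ring has such a duality, so one wants to know how much of this picture survives over Gorenstein rings. Jorgensen and \c{S}ega showed that not all of it does. They found Gorenstein rings over which Auslander's condition fails \cite{JS1}, and over which the eventual vanishing of Ext is not symmetric \cite{JS2}. The growth of Ext for pairs of modules has since been studied in \cite{DV,DGS}, among others. However, to our knowledge it was not known whether this growth can lie strictly between polynomial and exponential, nor whether the growth in one direction constrains the growth in the other.

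In this article we show that essentially nothing survives. For the rest of the introduction, $k$ is a field that is not algebraic over a finite field.

\begin{Thm}\label{t1}
Let $(a_n)$ and $(b_n)$ be sequences of non-negative integers that are computable in linear space. There exist a commutative Gorenstein local $k$-algebra of dimension one and maximal Cohen--Macaulay modules $M$ and $N$ over it such that
\[
\mu(\Ext^n(M,N))=a_n\quad\text{and}\quad \mu(\Ext^n(N,M))=b_n\qquad\text{for all }n\geq 2.
\]
There is also an artinian Gorenstein example in which these Ext modules have dimensions $a_n+a_{n+1}$ and $b_n+b_{n+1}$ over $k$.
\end{Thm}

For instance, one can take $a_n=2^{\lfloor\sqrt n\rfloor}$ and let $(b_n)$ be the characteristic function of the primes. The hypothesis is close to optimal: over a finite dimensional $\mathbb Q$-algebra, the dimensions of Ext are always computable in quadratic space (see Remark \ref{r:opt}).

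The second result says that, for the size of Ext, commutativity and the Gorenstein property impose no restrictions.

\begin{Thm}\label{t2}
Let $k=\mathbb C$. Let $X,Y$ and $X',Y'$ be finite dimensional modules over arbitrary finite dimensional algebras $\Lambda$ and $\Lambda'$. The conclusions of Theorem \ref{t1} hold, for all $n\geq 4$, with
\[
a_n=\dim_k\Ext^n_\Lambda(X,Y)\quad\text{and}\quad b_n=\dim_k\Ext^n_{\Lambda'}(X',Y').
\]
\end{Thm}

The rings involved are very simple, and much of the above already takes place over one of them.

\begin{Thm}\label{t3}
There is an artinian Gorenstein local $k$-algebra $S$ of length $14$ with the following properties, where $R=S\otimes_kS$ acts on $S$ by multiplication.
\begin{enumerate}
\item For all $c,d\in\mathbb N\cup\{\infty\}$ there is an $R$-module $N$ with $\cx_R(S,N)=c$ and $\cx_R(N,S)=d$.
\item For some $N$, the sequence $\dim_k\Ext_R^n(S,N)$ grows faster than every polynomial and slower than every exponential.
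\item The ring $S$ is AB, but $R$ fails Auslander's condition.
\item When $k=\mathbb Q$, no algorithm decides from a presentation of $N$ whether $\Ext^n_R(S,N)=0$ for $n\gg0$.
\end{enumerate}
\end{Thm}

Thus the AB rings of Huneke and Jorgensen \cite{HJ} are not closed under tensor products over a field. The counterexamples in \cite{JS1} need a scalar of infinite multiplicative order. A variant of our construction gives one over every field, and hence a commutative ring with $512$ elements that fails Auslander's condition (see Theorem \ref{finite}).

The proofs compute Ext over $S\otimes_kS$ as Hochschild homology, where the differential turns out to be one step of a linear automaton acting on a circular tape. Such an automaton cannot tell when it has gone once around the tape. The main point, Proposition \ref{marker}, is that it can be made to do so by exploiting the difference between the trace of a matrix and its eigenvalues.

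Some of the ingredients have precedents. Roos \cite{Ro} found modules with irrational Poincar\'e series over tensor products of short rings and related them to Hochschild homology. Anick \cite{An} brought undecidability into the study of Hilbert and Poincar\'e series. Lemma \ref{hh} is a version, with coefficients, of the well-known computation for algebras with radical square zero; cf. \cite{Ci}. The device in \ref{gamma} is the one familiar from quantum teleportation. Our method does not prescribe Betti numbers or self-extensions, and it does not give Gorenstein examples over finite fields.

\section{Background, Notation, and Terminology}

Throughout, $k$ is a field and all modules are finitely generated.

\subsection{Complexity and Auslander's Condition}
Let $R$ be a commutative noetherian local ring. We write $\cx_R(M,N)$ for the least $d\in\mathbb N$ such that $\mu(\Ext^n_R(M,N))=O(n^{d-1})$, or $\infty$ if there is none. When $R$ is artinian, $\mu$ can be replaced by length.

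The ring $R$ satisfies \emph{Auslander's condition} if for each $M$ there is an integer $j$ such that, for every $N$,
\[
\Ext^n_R(M,N)=0\text{ for }n\gg0\implies \Ext^n_R(M,N)=0\text{ for }n>j.
\]
It is \emph{AB} if it is Gorenstein and one $j$ works for all $M$.

\subsection{The Rings}\label{rings}
Fix $v\geq2$ and a vector space $V$ with basis $x_1,\dots,x_v$. Set
\begin{align*}
A&=k[x_1,\dots,x_v]/(x_ix_j)=k\oplus V,\\
S&=k[x_1,\dots,x_v,y_1,\dots,y_v]/(x_ix_j,\ y_iy_j,\ x_iy_j-\delta_{ij}x_1y_1),\\
R&=S\otimes_kS.
\end{align*}
These rings are standard graded. The ring $S$ is Gorenstein with Hilbert function $(1,2v,1)$, so $R$ is Gorenstein as well. The inclusion $A\subseteq S$ has a retraction $\pi\colon S\to A$ that sends each $y_i$ to $0$. We identify $R$-modules with $S$-bimodules; in particular, $S$ is an $R$-module.

\subsection{Rational Families}\label{rat}
Let $W$ be a vector space with basis $w_1,\dots,w_s$. We write the basis elements of $W^{\otimes n}$ as words. A family $F=(F_n)_{n\geq1}$ of endomorphisms of the spaces $W^{\otimes n}$ is \emph{rational on $s$ letters} if there are a finite dimensional space $C$, endomorphisms $\alpha_{ij}$ of $C$, and maps $\iota\colon k\to C$ and $\kappa\colon C\to k$ such that
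\[
F_n(w_{i_1}\cdots w_{i_n})=\sum_{j_1,\dots,j_n}(\kappa\,\alpha_{i_nj_n}\cdots\alpha_{i_1j_1}\,\iota)\ w_{j_1}\cdots w_{j_n}.
\]
That is, the coefficients form a recognizable series in pairs of letters; see \cite{BR}. The following standard facts will be used.
\begin{enumerate}
\item Linear combinations and composites of rational families are rational. For these, take direct sums and tensor products of the spaces $C$.
\item Let $\varphi$ be a length preserving partial map on words whose graph is a regular language in pairs of letters. Its linear extension is rational: let $C$ be spanned by the states of a deterministic automaton for the graph. This applies to the projection onto a regular language.
\item Given an endomorphism of $W\otimes W$, the sum of its actions on all pairs of adjacent positions is rational. Here $C$ records whether the endomorphism has been applied, or is being applied.
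\end{enumerate}
For $n\geq2$ we set
\[
\nu_n(F)\coloneqq\dim_k\ker F_{n-1}.
\]
One can add letters without changing these numbers, by extending $F$ as the identity on all words that contain a new letter.

\subsection{Computable Sequences}
A sequence $(a_n)$ is \emph{computable in space $f(n)$} if some deterministic Turing machine, given $n$, writes $a_n$ in binary using at most $f(n)$ cells, including those for the output. \emph{Linear space} means $f(n)=O(n)$.

\section{Queue Automata and Hochschild Homology}

In this section $K$ is either $k$ or $k\tp$. We extend the scalars of $V$, $A$, $S$ and $R$ to $K$ without changing notation, and we take tensor products over $K$. Set $(-)^\vee=\Hom_K(-,K)$.

\begin{chunk}\label{queue}
A \emph{queue automaton} $\Phi$ is a finite free $K$-module $C$ with endomorphisms $\Phi_{ij}$ for $1\leq i,j\leq v$. For $n\geq1$ it defines an endomorphism $\Phi_n$ of $C\otimes V^{\otimes n}$ by
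\[
\Phi_n(c\otimes x_iu)=\sum_j\Phi_{ij}(c)\otimes ux_j\qquad\text{for }u\in V^{\otimes n-1}.
\]
We say that $\Phi$ \emph{reads} $x_i$ at the front of the tape, \emph{writes} $x_j$ at the back, and applies $\Phi_{ij}$ to its state.

The \emph{transpose} $\Phi^*$ is the automaton on $C^\vee$ with $(\Phi^*)_{ij}=(\Phi_{ij})^\vee$. Note that $\Phi^*_n\coloneqq(\Phi^*)_n$ is in general not the transpose of $\Phi_n$.
\end{chunk}

\begin{chunk}
Given $\Phi$ and an endomorphism $p$ of $C$, let $L(\Phi,p)$ be the graded $A$-bimodule with $C$ in degree $0$ and $V\otimes C$ in degree $1$, and with actions
\[
x_i\cdot c=x_i\otimes p(c)\quad\text{and}\quad c\cdot x_i=\sum_jx_j\otimes\Phi_{ij}(c).
\]
The axioms hold because all products of two variables act as zero.

The bimodule $L(\Phi,1)$ is free as a left $A$-module. Set
\[
N(\Phi)\coloneqq S\otimes_AL(\Phi,1)=S\otimes C.
\]
This is an $R$-module, with $S$ acting on the right through $\pi$.
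\end{chunk}

\begin{lemma}\label{hh}
Set $\partial_n=\Phi_n+(-1)^n(p\otimes1)$. For $n\geq1$ there is an isomorphism
\[
\Tor^{A\otimes A}_n(A,L(\Phi,p))\cong\ker\partial_n\oplus\coker\partial_{n+1},
\]
where the summands lie in internal degrees $n$ and $n+1$.
\end{lemma}

\begin{proof}
The normalized Hochschild complex has terms $L(\Phi,p)\otimes V^{\otimes n}$. Since $V^2=0$, its differential vanishes on $(V\otimes C)\otimes V^{\otimes n}$. On $C\otimes V^{\otimes n}$ it is given by
\[
c\otimes u_1\cdots u_n\mapsto (c\cdot u_1)\otimes u_2\cdots u_n+(-1)^n(u_n\cdot c)\otimes u_1\cdots u_{n-1}.
\]
Identify $(V\otimes C)\otimes V^{\otimes n-1}$ with $C\otimes V^{\otimes n}$ by $(x\otimes c)\otimes u\mapsto c\otimes ux$. The map above then becomes $\partial_n$.
\end{proof}

\begin{lemma}\label{lift}
There are graded isomorphisms
\[
\Tor^R(S,N(\Phi))\cong\Tor^{A\otimes A}(A,L(\Phi,1)),\qquad N(\Phi)^\vee\cong N(\Phi^*),\qquad S^\vee\cong S,
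\]
the last two up to a shift.
\end{lemma}

\begin{proof}
Let $P$ be a graded free $A\otimes A$-resolution of $L(\Phi,1)$. As $L(\Phi,1)$ is free on the left, $S\otimes_AP$ is a resolution of $N(\Phi)$. Its terms are sums of copies of $S\otimes A$, and
\[
\Tor^R_n(S,S\otimes A)\cong\Tor^S_n(A,S)
\]
is $A$ for $n=0$ and is zero otherwise. Hence $\Tor^R(S,N(\Phi))$ is the homology of $S\otimes_R(S\otimes_AP)$. Since $\pi$ is the identity on $A$, there is a natural morphism
\[
A\otimes_{A\otimes A}P\to S\otimes_R(S\otimes_AP).
\]
On each summand $A\otimes A$ of $P$ it is the identity map of $A$. This gives the first isomorphism.

The third holds as $S$ is Gorenstein. It yields $N(\Phi)^\vee\cong S\otimes C^\vee$ as left $S$-modules. The right action of $x_i$, which is $\sum_jx_j\otimes\Phi_{ij}$, dualizes to $\sum_jx_j\otimes\Phi_{ij}^\vee$, and each $y_i$ acts on the right as zero. This gives the second.
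\end{proof}

For an automaton $\Phi$ over $k$ we set
\[
h_n(\Phi)\coloneqq\dim_k\ker(\Phi_n+(-1)^n).
\]

\begin{proposition}\label{ext}
Let $\Phi$ be a queue automaton over $k$.
\begin{enumerate}
\item If $K=k$ and $N=N(\Phi)$, then for $n\geq1$
\begin{align*}
\dim_k\Ext^n_R(N,S)=\dim_k\Tor_n^R(S,N)&=h_n(\Phi)+h_{n+1}(\Phi),\\
\dim_k\Ext^n_R(S,N)&=h_n(\Phi^*)+h_{n+1}(\Phi^*).
\end{align*}
\item If $K=k\tp$ and $N=N((1+t)\Phi)$, then for $n\geq2$
\[
\mu(\Ext^n_R(N,S))=h_n(\Phi)\quad\text{and}\quad\mu(\Ext^n_R(S,N))=h_n(\Phi^*).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $R$-modules $X$ and $Y$ that are free over $K$, adjunction gives
\begin{equation}\label{adj}
\RHom_R(X,Y)\simeq\RHom_K(X\ot_RY^\vee,K).
\end{equation}
So (1) follows from Lemmas \ref{hh} and \ref{lift}, since the kernel and cokernel of $\partial_n$ have the same dimension.

In (2) we have $\partial_n=(1+t)\Phi_n+(-1)^n$. Its determinant is a polynomial in $t$ with value $\pm1$ at $t=-1$. Hence $\partial_n$ is injective, and its cokernel is a $K$-module of finite length, minimally generated by $h_n(\Phi)$ elements. By \eqref{adj} and the two lemmas,
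\[
\Ext^n_R(N,S)\cong\Ext^1_K(\coker\partial_n,K)\qquad\text{for }n\geq2.
\]
This is also minimally generated by $h_n(\Phi)$ elements over $K$. It lies in a single internal degree, so it is annihilated by the elements of $R$ of positive degree. Thus its number of generators over $R$ is the same. The other equality follows in the same way, with $\Phi^*$ in place of $\Phi$.
\end{proof}

\section{Isolating a Single Marker}

Throughout this section $k$ is not algebraic over a finite field. The goal is the following result; its proof is given after Lemma \ref{eigen}.

\begin{proposition}\label{marker}
Let $F$ be a rational family on $s$ letters, and set $v=2s+2$. There is a queue automaton $\Phi$ over $k$ such that
\[
h_n(\Phi)=\nu_n(F)\ \text{ for }n\geq2\qquad\text{and}\qquad h_n(\Phi^*)=0\ \text{ for }n\geq1.
\]
\end{proposition}

The idea is to put a marker on the tape and apply $1-F$ to the word between one reading of a marker and the next. The difficulty is that tapes with several markers also contribute eigenvectors. We first build the naive automaton, and then a second one that removes the unwanted contributions.

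\begin{chunk}\label{theta}
Let $(C,\alpha,\iota,\kappa)$ represent the rational family $1-F$, as in \ref{rat}. Set $D=k\oplus C$, and define
\[
\tilde\iota=(1,\iota)\colon k\to D\quad\text{and}\quad\tilde\kappa=(1,\kappa)\colon D\to k.
\]
Let $\Theta$ be the automaton with state space $D$, letters $w_1,\dots,w_s,w_1',\dots,w_s',\#$, and the following nonzero operators:
\begin{itemize}
\item reading $w_i$ and writing $w_i'$, it applies $1\oplus0$;
\item reading $w_i'$ and writing $w_j$, it applies $0\oplus\alpha_{ij}$;
\item reading $\#$ and writing $\#$, it applies $\tilde\iota\tilde\kappa$.
\end{itemize}
\end{chunk}

\begin{chunk}\label{gamma}
Fix a basis of $D$. Choose an infinite, finitely generated subring $\mathcal O$ of $k$ that contains the entries of the operators of $\Theta$; this is possible by the hypothesis on $k$. The domain $\mathcal O$ is a Jacobson ring with finite residue fields, so it has at least two maximal ideals. Hence there are \emph{non-units} $q_1,q_2$ of $\mathcal O$ with
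\[
q_1+q_2=1.
\]
For example, when $\mathcal O=\mathbb Z$ one can take $3$ and $-2$.

Let $\Gamma$ be the automaton with letters $\#_1,\#_2$ and state space $k^2$, with basis $\e_1,\e_2$, defined as follows. Reading $\#_r$ and writing $\#_{r'}$, it sends $\e_r$ to $q_{r'}\e_{r'}$ and kills the other basis vector.
\end{chunk}

\begin{lemma}\label{eigen}
Let $\gamma$ be a nonzero eigenvalue, in an algebraic closure of $k$, either of $\Gamma_m$ with $m\geq2$ or of $\Gamma^*_m$ with $m\geq1$. Then some positive power of $\gamma$ is a non-unit of $\mathcal O$.
\end{lemma}

\begin{proof}
Write $(r;r_1,\dots,r_m)$ for the basis vector with state $\e_r$, or its dual, and tape $\#_{r_1}\cdots\#_{r_m}$. Then
\[
\Gamma^*_m(r;r_1,\dots,r_m)=q_r\,(r_1;r_2,\dots,r_m,r).
\]
The operator $\Gamma_m$ kills the basis vectors with $r\neq r_1$. When $m\geq2$, modulo their span one has
\[
\Gamma_m(r_1;r_1,\dots,r_m)=\sum_{r'}q_{r'}\,(r';r_2,\dots,r_m,r')\equiv q_{r_2}\,(r_2;r_2,\dots,r_m,r_2).
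\]
So in both cases $\gamma$ is an eigenvalue of an operator that sends each basis vector to $q_1$ or $q_2$ times a basis vector. Therefore a positive power of $\gamma$ equals $q_1^aq_2^b$ with $a,b\geq0$ and $a+b>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{marker}]
Let $\Phi$ have state space $D\otimes k^2$ and the $2s+2$ letters $w_i,w_i',\#_1,\#_2$. On the letters $w_i$ and $w_i'$ it acts as $\Theta\otimes1$. Reading $\#_r$ and writing $\#_{r'}$, it applies the tensor product of $\tilde\iota\tilde\kappa$ with the corresponding operator of $\Gamma$. Both $\Phi_n$ and $\Phi^*_n$ preserve the number $m$ of markers on the tape, so we compute their eigenspaces for $\pm1$ separately for each $m$.

\emph{No markers.} The state remains in one of the two summands of $D$, or of its dual. In that summand the automaton reads only unprimed letters and writes primed ones, or the other way around. So it cannot read a letter that it has written. Hence the $(n+1)$st powers of $\Phi_n$ and $\Phi^*_n$ vanish on this part.

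\emph{The operator $\Phi_n$ for $m\geq2$, and $\Phi_n^*$ for $m\geq1$.} Separate the state in $k^2$ and the indices of the markers, listed in order, from the remaining data. This identifies the part with $m$ markers with the tensor product of the corresponding part for $\Theta$ and $k^2\otimes(k^2)^{\otimes m}$. In $n$ steps exactly $m$ markers are read, so
\[
(\Phi_n)^n=(\Theta_n)^n\otimes(\Gamma_m)^m\quad\text{and}\quad(\Phi^*_n)^n=(\Theta^*_n)^n\otimes(\Gamma^*_m)^m.
\]
Suppose $\pm1$ is an eigenvalue. Then $\theta\gamma^m=\pm1$, where $\gamma$ is as in Lemma \ref{eigen} and $\theta$ is an eigenvalue of a matrix over $\mathcal O$. As $\theta$ is integral over $\mathcal O$, so is $\gamma^{-1}$. Thus some non-unit of $\mathcal O$ has an inverse that is integral over $\mathcal O$, which is impossible.

At this point we have shown that $h_n(\Phi^*)=0$ for all $n\geq1$.

\emph{The operator $\Phi_n$ for $m=1$ and $n\geq2$.} This part is graded by the position of the marker modulo $n$, and $\Phi_n$ has degree $-1$. Let $U$ be the component in which the marker is last. For $\lambda=\pm1$, projection onto $U$ identifies the $\lambda$-eigenspace of $\Phi_n$ with the $\lambda^n$-eigenspace of $(\Phi_n)^n$ on $U$.

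For a word $u$ of length $n-1$ in the $w_i$ and $w_i'$, set
\[
E(u)=\sum_rq_r\,(\tilde\iota(1)\otimes\e_r)\otimes u\#_r\in U.
\]
These vectors are linearly independent. Their span contains $(\Phi_n)^n(U)$, because the last of the $n$ steps reads the marker. So it contains the eigenspace in question.

Now apply $(\Phi_n)^n$ to $E(u)$. The marker that is read in the last step matches the state in $k^2$ in both terms of the sum. This produces the factor $q_1+q_2=1$, and we obtain
\[
(\Phi_n)^nE(u)=E(\tilde Fu).
\]
Here, by \ref{theta}, $\tilde F$ sends an unprimed word $u$ to its primed copy $u'$, sends $u'$ to $(1-F_{n-1})u$, and kills the words that involve both kinds of letters. In block form,
\[
\tilde F=\begin{pmatrix}0&1-F_{n-1}\\1&0\end{pmatrix}\oplus0.
\]
Its eigenspaces for $1$ and for $-1$ are each isomorphic to $\ker F_{n-1}$. Therefore $h_n(\Phi)=\nu_n(F)$.
\end{proof}

\section{Realizing Sequences}

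In this section we prove Theorems \ref{t1} and \ref{t2}. Both follow from the next result, once enough rational families have been produced. The rings $S$ and $R$ are the $k$-algebras from \ref{rings}.

\begin{theorem}\label{main}
Assume $k$ is not algebraic over a finite field. Let $F$ and $G$ be rational families on $s$ letters, and set $v=2s+2$. There are an $R$-module $N$ and a maximal Cohen--Macaulay $R\tp$-module $\tilde N$ such that, for all $n\geq2$,
\begin{align*}
\dim_k\Ext^n_R(S,N)&=\nu_n(F)+\nu_{n+1}(F),&\mu(\Ext^n_{R\tp}(S\tp,\tilde N))&=\nu_n(F),\\
\dim_k\Ext^n_R(N,S)&=\nu_n(G)+\nu_{n+1}(G),&\mu(\Ext^n_{R\tp}(\tilde N,S\tp))&=\nu_n(G).
\end{align*}
\end{theorem}

\begin{proof}
Let $\Phi$ and $\Psi$ be the automata that Proposition \ref{marker} attaches to $F$ and $G$. For $n\geq2$ we have
\[
h_n(\Phi\oplus\Psi^*)=\nu_n(F)\quad\text{and}\quad h_n(\Phi^*\oplus\Psi)=\nu_n(G).
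\]
Apply Proposition \ref{ext} to $\Phi^*\oplus\Psi$. The modules $S\tp$ and $\tilde N$ are free over $k\tp$, hence maximal Cohen--Macaulay.
\end{proof}

\begin{lemma}\label{turing}
If $(a_n)$ is computable in linear space, then there is a rational family $F$ with $\nu_n(F)=a_n$ for $n\geq2$. If it is computable in space $o(n)$, then there is a rational family on two letters with $\nu_n(F)=a_n$ for $n\gg0$.
\end{lemma}

\begin{proof}
By tape compression there is a deterministic machine $T$ with the following property. Started on a blank tape of $n-1$ cells, whose ends it can recognize, it stays on that tape and halts with $a_n$ written in some fixed base.

Consider words of length $n-1$ with three tracks $(z,w,\tau)$. Here $z$ is an integer written in that base, $w$ is a configuration of $T$, and $\tau$ is a counter. The base of the counter is chosen so large that it has more values than there are configurations. Let $w_0$ be the initial configuration, and define
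\[
\varphi(z,w,\tau)=\begin{cases}(z,\operatorname{next}(w),\tau+1)&\text{if $w$ is not halting,}\\(z,w_0,0)&\text{if $w$ is halting with output larger than $z$.}\end{cases}
\]
The map $\varphi$ is undefined in all other cases, including malformed words, overflow of the counter, and $T$ leaving the tape. A finite automaton that reads two words in parallel can check well-formedness, a step of $T$, an increment, and a comparison. So the graph of $\varphi$ is regular, and $F=1-\varphi$ is rational by \ref{rat}.

The number $\nu_n(F)$ counts the cycles of $\varphi$ on words of length $n-1$. Since the counter increases in the first case, every cycle passes through a word $(z,w_0,0)$. From there $\varphi$ follows the true computation of $a_n$, without overflow, and returns precisely when $z<a_n$. Hence $\nu_n(F)=a_n$.

For the second assertion, use instead a machine that is started on $m$ cells, with two integers $\ell$ and $j$ written on them, and computes $a_n$ for $n=\ell m+j+1$. For fixed $\ell$ and $0\leq j<\ell$, it stays within the $m$ cells once $m$ is large. The three-track alphabet does not depend on $\ell$, so we can choose $\ell$ such that it has at most $2^\ell$ letters. Encode each letter by a block of $\ell$ bits. Regard a binary word of length $n-1=\ell m+j$ as well formed only if it consists of $m$ such blocks followed by $j$ zeros, and let $w_0$ have $\ell$ and $j$ written on its tape. The graph of $\varphi$ is still regular, and the same count applies for $n\gg0$.
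\end{proof}

\begin{lemma}\label{laplace}
Let $X$ and $Y$ be finite dimensional modules over a finite dimensional $\mathbb C$-algebra $\Lambda$. There is a rational family $F$ with $\nu_n(F)=\dim_{\mathbb C}\Ext^n_\Lambda(X,Y)$ for $n\geq4$.
\end{lemma}

\begin{proof}
Let $P=\Hom_{\mathbb C}(Y,\mathbb C)$ and let $Q$ be a third syzygy of $X$. For $n\geq4$ the space $\Ext^n_\Lambda(X,Y)$ is dual to $\Tor^\Lambda_{n-3}(P,Q)$. The latter is computed by the bar complex $B_r=P\otimes\Lambda^{\otimes r}\otimes Q$. Its differential is $d=\sum_i(-1)^im_i$, where $m_i$ multiplies the factors in positions $i$ and $i+1$.

Choose bases of $P$, $\Lambda$ and $Q$, declare them orthonormal, and write $\dagger$ for Hermitian adjoints. Then $\Tor_r^\Lambda(P,Q)$ is isomorphic to the kernel of $\Delta=d^\dagger d+dd^\dagger$ on $B_r$. One has
\[
m_i^\dagger m_j=m_{j+1}m_i^\dagger\ \text{ for }i<j\qquad\text{and}\qquad m_i^\dagger m_j=m_jm_{i+1}^\dagger\ \text{ for }i>j.
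\]
These terms cancel in $\Delta$, leaving
\[
\Delta=\sum_i\left(m_i^\dagger m_i+m_im_i^\dagger-m_{i+1}m_i^\dagger-m_im_{i+1}^\dagger\right).
\]
Each remaining term acts on one factor or on two adjacent factors, by a map that depends only on which of $P,\Lambda,Q$ those factors are.

Take as letters the union of the three bases. The basis words of the $B_r$ form a regular language, and those of $B_r$ have length $r+2$. Let $F$ be $\Delta$ on these words and the identity on all others. By \ref{rat} it is rational, and $\nu_n(F)=\dim_{\mathbb C}\Tor_{n-3}^\Lambda(P,Q)$ for $n\geq4$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t1} and \ref{t2}]
Lemma \ref{turing}, respectively Lemma \ref{laplace}, provides rational families $F$ and $G$ for the two sequences. By \ref{rat} we may assume that they have the same letters. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{r:opt}
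Some computability hypothesis is needed in Theorem \ref{t1}. Over a finite dimensional $\mathbb Q$-algebra, $\Ext^n$ is computed from the bar complex by matrices of size $2^{O(n)}$, whose entries are computable in linear space. The rank of an integer matrix of size $r$ with entries of $O(\log r)$ bits is computable in space $O(\log^2r)$; see \cite{Bo,BGH}. So the dimensions of Ext are computable in space $O(n^2)$.
\end{remark}

\section{Applications to Vanishing}

We begin with the ring of Theorem \ref{t3}.

\begin{proof}[Proof of Theorem \ref{t3}]
Take $v=6$ in \ref{rings}, so that $S$ has length $14$ and Theorem \ref{main} applies to all rational families on two letters.

The sequences $0$, $n^{c-1}$ for $c\geq1$, and $2^{\lfloor\sqrt n\rfloor}$ are computable in space $o(n)$. So (1) and (2) follow from Lemma \ref{turing} and Theorem \ref{main}.

For (3), the ring $S$ is Gorenstein of minimal multiplicity, and hence AB by \cite[Section 3]{HJ}. Given $j\geq2$, let $F_{j-1}=0$ and let all other $F_n$ be the identity. This family is rational by \ref{rat}(2). Theorem \ref{main} gives a module $N$ with $\Ext^j_R(S,N)\neq0$ and $\Ext^n_R(S,N)=0$ for $n>j$.

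For (4), given a Turing machine, let $a_n$ be $1$ if it halts on empty input within $\log_2n$ steps, and $0$ otherwise. This sequence is computable in space $O(\log n)$. The passage from the machine to the module $N$ is effective, with $\mathcal O=\mathbb Z$ in \ref{gamma}. We have $\Ext^n_R(S,N)=0$ for $n\gg0$ exactly when the machine does not halt.
\end{proof}

Jorgensen and \c{S}ega \cite{JS3} showed that the conditions $\Ext^n(M,B)=0$ in the definition of a totally reflexive module over a ring $B$ cannot be reduced to finitely many. In fact, these Ext modules can be prescribed as well.

\begin{corollary}
Assume $k$ is not algebraic over a finite field, and let $(a_n)$ be computable in linear space. There are a commutative artinian local $k$-algebra $B$ and a $B$-module $M$ with $\dim_k\Ext^n_B(M,B)=a_n+a_{n+1}$ for all $n\geq2$.
\end{corollary}

\begin{proof}
Take $F$ from Lemma \ref{turing} and $\Phi$ from Proposition \ref{marker}, and set $N=N(\Phi^*)$. By Proposition \ref{ext}, $\Tor^R_n(S,N)=0$ for all $n\geq1$. Let $B$ be the trivial extension $R\ltimes N$ and set $M=S\otimes_RB$. Then $M\simeq S\ot_RB$. Since $R$ is self-injective, for $n\geq2$ we get
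\[
\Ext^n_B(M,B)\cong\Ext^n_R(S,R\oplus N)\cong\Ext^n_R(S,N),
\]
and the last space has dimension $a_n+a_{n+1}$.
\end{proof}

Finally, if one gives up the Gorenstein property, then the bimodule need not be free on the left. This allows the marker argument to be replaced by one that works over any field. For $k=\mathbb F_2$ the ring below has $2^9$ elements.

\begin{theorem}\label{finite}
Let $k$ be any field and $A=k[x_1,x_2]/(x_1,x_2)^2$. The ring $A\otimes_kA$ fails Auslander's condition.
\end{theorem}

\begin{proof}
Fix $j\geq1$. By Matlis duality it suffices to find a bimodule $L$ such that $\Tor_n^{A\otimes A}(A,L)$ is nonzero for $n=j$ and zero for $n>j$.

Let $e$ and $f$ be the endomorphisms of $V$ with $e(x_1)=x_2$, $f(x_2)=x_1$ and $e(x_2)=f(x_1)=0$. Let $C$ have basis $c_0,c_1,\dots,c_j,c_1',\dots,c_j'$, and let $\Phi$ be the automaton whose moves form the two circuits
\[
c_0\to c_1\to\cdots\to c_j\to c_0\quad\text{and}\quad c_0\to c_1'\to\cdots\to c_j'\to c_0.
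\]
Each move writes the letter that it reads, except that $c_0\to c_1'$ applies $e$ to it and $c_j'\to c_0$ applies $-f$. Let $p$ kill $c_0$ and fix the other basis vectors, and set $L=L(\Phi,p)$.

Let $\rho$ be the operator on $V^{\otimes n}$ that moves the first letter to the end. Write $e_i$ and $f_i$ for $e$ and $f$ acting in position $i$ modulo $n$. Consider an element of $\ker\partial_n$, with $\partial_n$ as in Lemma \ref{hh}, and let $u$ be its component at $c_0$. The equations at the other basis vectors determine all its other components. Those at $c_j$ and $c_j'$ are $\pm\rho^ju$ and $\pm\rho^je_1u$, with the same sign. The remaining equation, at $c_0$, reads $(\rho^j-f_1\rho^je_1)u=0$. Therefore
\[
\ker\partial_n\cong\ker(1-f_{j+1}e_1).
\]
If $n>j$, then $f_{j+1}$ and $e_1$ act in different positions. Their product has square zero, so $\partial_n$ is bijective. If $n=j$, then $f_{j+1}e_1=f_1e_1$ is a nonzero idempotent, so $\ker\partial_j\neq0$. Lemma \ref{hh} completes the proof.
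\end{proof}

\end{document}
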